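\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
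\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\oBurn}{\overline{\Burn}}

\begin{document}
\title[Birational classification of baskets]
{Birational classification of baskets of orbifold points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in every dimension $n\ge 2$, which collections of isolated
stacky points of prime order occur on birationally equivalent orbifolds.
This classifies a family of rational orbifolds, for which in large dimension
the Todd genus is a complete birational invariant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Two projective orbifolds over an algebraically closed field of characteristic
zero are \emph{birationally equivalent}, written $\cX\sim\cY$, when some stack
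admits representable proper birational morphisms to both. The foundations of
this theory are due to Kresch and Tschinkel \cite{Bbar}, \cite{KTstacks}.
Their invariants, like the equivariant invariants of \cite{KPT} and
\cite{BnG}, arise from the passage
\[
\text{orbifold}\quad\rightsquigarrow\quad
\text{stabilizers and weights}\quad\rightsquigarrow\quad
\text{symbols modulo relations}.
\]
Weak factorization shows that birationally equivalent orbifolds have the same
class. This leaves two questions. Do the symbols retain all of the birational
information present in the stabilizers and weights? And does an identity among
symbols ever produce a birational map?

The second question concerns the group $\oBurn_n$ of \cite{Bbar} and its
relatives. (The refined class of \cite{KTstacks} has the birational type of the
orbifold itself as a summand.) The model for a positive answer is the theorem
of Reichstein and Youssin \cite{RY}, that a determinant classifies linear
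actions of abelian groups. For orbifolds, Schmitt \cite{schmitt} has classified
the toric ones up to \emph{torus-equivariant} birational equivalence; see also
\cite{FM}.

In this paper, we answer both questions for isolated stacky points of prime
order, with no restriction on the birational maps. Such a point of an
$n$-dimensional orbifold has a \emph{type}
\[
\tfrac1p(a_1,\dots,a_n),\qquad a_i\in\F_p^\times,
\]
which records the order $p$ of the stabilizer and its weights in the cotangent
space, up to reordering and a common factor. Following Reid (see \cite{BRZ}),
we call a finite multiset of types a \emph{basket}. An orbifold \emph{has
basket} $\fB$ if it has finitely many points with nontrivial stabilizer, all of
prime order, and $\fB$ lists their types. For $n\ge2$, every basket is realized
by a \emph{standard orbifold}
\[
\cX(\fB),
\]
obtained from $\PP^n$ by weighted blow-ups of distinct points and partial
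resolution. Its birational type depends only on $\fB$.

We define a finitely generated abelian group $\cS_n(p)$, with generators
$[a_1,\dots,a_n]$ and explicit relations. The points of order $p$ in $\fB$
determine $[\fB]_p\in\cS_n(p)$.

\begin{theo}
\label{thm.main}
Let $n\ge2$. For $n$-dimensional baskets $\fB$ and $\fB'$, the following are
equivalent:
\begin{itemize}
\item[(1)] There exist birationally equivalent projective orbifolds with
baskets $\fB$ and $\fB'$.
\item[(2)] $\cX(\fB)\sim\cX(\fB')$.
\item[(3)] The same primes occur in $\fB$ and $\fB'$, and $[\fB]_p=[\fB']_p$
for each of them.
\end{itemize}
\end{theo}

Thus every birational invariant that depends only on the basket is a function
of the data in (3). These data can be computed. The Dedekind sum
\[
\sigma[a_1,\dots,a_n]:=\frac1p\sum_{\zeta^p=1,\ \zeta\ne1}
\frac1{(1-\zeta^{a_1})\cdots(1-\zeta^{a_n})}
\]
defines a homomorphism $\sigma\colon\cS_n(p)\to\Q$.

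\begin{theo}
\label{thm.structure}
Let $p$ be a prime and $n\ge2$.
\begin{itemize}
\item[(i)] If $n\ge3p-6$, then $\cS_n(p)\cong\Z$ and $\sigma$ is injective.
Hence two standard orbifolds of dimension $n$, with nonempty baskets of points
of order $p$, are birationally equivalent if and only if they have the same
Todd genus $\int\mathrm{td}(T_{\cX})\in\Q$.
\item[(ii)] If $n=2$ or $3$, then $\cS_n(p)$ has rank $g+1$, where $g$ is the
genus of the modular curve $X_0(p)$.
\end{itemize}
\end{theo}

For example, in any odd dimension $n\ge\max(3,3p-6)$, the standard orbifolds
with nonempty baskets of Gorenstein points of order $p$ form a single
birational equivalence class.

The ingredients are:
\begin{itemize}
\item A criterion for birational equivalence in terms of arcs, in
Section~\ref{sect:ram};
\item Standard orbifolds and their connected sums, in Section~\ref{sect:std};
\item The groups $\cS_n(p)$ and an invariant with values in them, in
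Sections~\ref{sect:symb} and~\ref{sect:inv};
\item Realization of the relations by Cremona transformations, together with
a cancellation law, in Section~\ref{sect:complete};
\item Comparisons with the Todd genus, modular symbols, and $\oBurn_n$, in
Section~\ref{sect:comp}.
\end{itemize}
This is not a classification of all rational orbifolds; see
Remark~\ref{rem.limits}. Stabilizers of composite order are not treated, and
stacky loci of positive dimension enter only through the invariance theorem.

\section{Orbifolds and ramification}
\label{sect:ram}

Throughout, $k$ is algebraically closed of characteristic zero. An
\emph{orbifold} is a smooth separated irreducible Deligne-Mumford stack of
finite type over $k$ with trivial generic stabilizer; it is \emph{projective}
when its coarse moduli space is.

We fix an algebraically closed field $\Omega$ of infinite transcendence degree
over $k$. An \emph{arc} of a function field $K/k$ is a $k$-embedding
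$\gamma\colon K\to\Omega((t))$. We write $\ord f$ for the $t$-adic order of
$\gamma(f)$. A \emph{ramification function} on $K$ is any function $e$ from
the set of arcs to the positive integers. An isomorphism $(K,e)\cong(K',e')$
is a $k$-isomorphism of fields that carries $e$ to $e'$.

Let $\cX$ be a projective orbifold with function field $K$. We define
$e_{\cX}(\gamma)$ to be the least $m$ for which
$\Spec\Omega((t^{1/m}))\to\cX$ extends to $\Spec\Omega[[t^{1/m}]]$. This is
the index in the valuative criterion of Bresciani and Vistoli \cite{BV}. To
compute it, we extend $\gamma$ to a morphism from $\Spec\Omega[[t]]$ to the
coarse moduli space; the image of the closed point is the \emph{center} of
$\gamma$. This morphism lifts to an \'etale neighborhood over which $\cX$ has
the form $[W/G]$, with $G$ finite. So $\gamma$ determines a $G$-torsor over
$\Omega((t))$. Since $W\to W/G$ is finite, $e_{\cX}(\gamma)$ is the order of
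the monodromy of this torsor.

\begin{prop}
\label{prop.criterion}
Projective orbifolds $\cX$ and $\cY$ are birationally equivalent if and only
if $(k(\cX),e_{\cX})\cong(k(\cY),e_{\cY})$. The values of $e_{\cX}$ are the
orders of the elements of the stabilizer groups of $\cX$.
\end{prop}

\begin{proof}
Let $g$ be an element of order $m$ in the stabilizer of a $k$-point of an
orbifold $\cZ$. Choose formal coordinates $z_i$ on a chart, on which
$\langle g\rangle\cong\mu_m$ acts with weights $a_i>0$. With algebraically
independent $\lambda_i\in\Omega$, the assignment
$z_i\mapsto\lambda_is^{a_i}$ gives an injective equivariant homomorphism
$k[[z_1,\dots,z_n]]\to\Omega[[s]]$. We obtain a morphism
\[
[\Spec\Omega[[s]]/\mu_m]\to\cZ
\]
and, with $t=s^m$, an arc $\gamma_g$ with monodromy generating
$\langle g\rangle$. This proves the last assertion. Moreover, for any
birational morphism $\cZ\to\cX$, the number $e_{\cX}(\gamma_g)$ is the order of
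the image of $g$.

By the valuative criterion for proper algebraic spaces, the extension of an
arc is unaffected by a representable proper birational morphism. So a
birational equivalence identifies $e_{\cX}$ with $e_{\cY}$.

Conversely, suppose that a birational map identifies $e_{\cX}$ with $e_{\cY}$.
By \cite[Prop.\ 4.3(ii)]{KTstacks} and resolution of singularities, it is
resolved by an orbifold $\cZ$ with proper birational morphisms to $\cX$ and
$\cY$, such that $\cZ\to\cX\times\cY$ is representable. Let $g$ be an element
of a stabilizer of $\cZ$ with trivial image in $\cX$. Then
$e_{\cY}(\gamma_g)=e_{\cX}(\gamma_g)=1$, so $g$ has trivial image in $\cY$,
and $g=1$. Hence $\cZ\to\cX$ is representable, and by symmetry so is
$\cZ\to\cY$.
\end{proof}

We will use the following notation repeatedly. Let $M'$ be a lattice of rank
$n$, written multiplicatively, and
\[
\wt\colon M'\to\F_p
\]
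a surjective homomorphism with kernel $M$. For an arc of the rational function
field $k(M)$, the homomorphism $\ord\colon M\to\Z$ extends to
$M'\to\frac1p\Z$. We call the arc \emph{ramified} if $\ord(M')\not\subset\Z$.
In that case,
\begin{equation}
\label{eqn.nonzero}
\wt(z)\ne0\quad\Longrightarrow\quad\ord z\notin\Z,
\ \text{and in particular}\ \ord z\ne0.
\end{equation}

\begin{exam}
\label{exa.point}
Let $z_1,\dots,z_n$ be a basis of $M'$ with nonzero weights $a_1,\dots,a_n$.
The stack $[\Spec k[z_1,\dots,z_n]/\mu_p]$ has function field $k(M)$. Its only
stacky point is the origin, of type $\frac1p(a_1,\dots,a_n)$. An arc is centered
there exactly when all $\ord z_i$ are positive, and its monodromy is nontrivial
exactly when it is ramified. We write
\[
e[z_1,\dots,z_n]
\]
for the function with value $p$ on ramified arcs with all $\ord z_i>0$, and
value $1$ on the other arcs. Up to isomorphism, $(k(M),e[z_1,\dots,z_n])$
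depends only on the type.
\end{exam}

\section{Standard orbifolds}
\label{sect:std}

From now on $n\ge2$. It will be convenient to work with ramification functions
that need not come from orbifolds.

\begin{defi}
\label{def.polydisc}
Let $P\in\A^n(k)$, let $u_1,\dots,u_n$ generate the maximal ideal $\fm_P$ of
$\cO_{\A^n,P}$, let $p$ be a prime, and let $\rho_2,\dots,\rho_n\in\Q_{>0}$.
The associated \emph{polydisc} is the ramification function on $k(\A^n)$ with
value $p$ on the arcs centered at $P$ that satisfy
\begin{equation}
\label{eqn.polydisc}
p\nmid\ord u_1,\qquad\ord u_i>\rho_i\ord u_1\quad(i\ge2),
\end{equation}
and value $1$ on the other arcs. Its \emph{shape} is
$(p;\rho_2,\dots,\rho_n)$. A \emph{configuration} is a finite product of
polydiscs at distinct points. We denote by $\cM_n$ the set of isomorphism
classes of pairs $(k(\A^n),e)$, where $e$ is a configuration.
\end{defi}

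\begin{lemm}
\label{lem.determined}
For a given shape there exists $\nu\ge2$, such that the polydisc depends only
on $u_1,\dots,u_n$ modulo $\fm_P^\nu$.
\end{lemm}

\begin{proof}
Put $\rho_1=1$ and $\delta=\min_i\rho_i$, and choose $\nu$ with
$\nu\delta>\max_i\rho_i$. Suppose $u_i'\equiv u_i\bmod\fm_P^\nu$. On an arc
centered at $P$ and satisfying \eqref{eqn.polydisc},
\[
\ord(u_i'-u_i)\ge\nu\delta\ord u_1>\rho_i\ord u_1\qquad(i\ge1).
\]
So $\ord u_1'=\ord u_1$, and \eqref{eqn.polydisc} holds for the $u_i'$. The
situation is symmetric.
\end{proof}

The next statement is the birational form of interpolation by shears and
overshears \cite{AL}, \cite{For}.

\begin{lemm}
\label{lem.jets}
Let $P_1,\dots,P_r$, respectively $Q_1,\dots,Q_r$, be distinct points of $\A^n$.
Any given $k$-isomorphisms
$\cO_{Q_j}/\fm_{Q_j}^\nu\to\cO_{P_j}/\fm_{P_j}^\nu$ are induced by a birational
automorphism of $\A^n$ that is a local isomorphism at every $P_j$.
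\end{lemm}

\begin{proof}
The automorphism group of $\A^n$ is $r$-transitive, so we may suppose
$Q_j=P_j$. Treating one point at a time, we take $P_1=0$. Let $J$ be the group
of automorphisms of $\cO_0/\fm_0^\nu$ that can be realized together with the
identity at $P_2,\dots,P_r$. We show that every automorphism lies in $J$.

Choose linear coordinates so that none of $P_2,\dots,P_r$ lies on a coordinate
axis. Consider a transformation
\[
x_1\mapsto ax_1+b,\qquad a,b\in k[x_2,\dots,x_n],\quad a(0)\ne0,\quad b(0)=0,
\]
that fixes the other coordinates. By the Chinese remainder theorem we may keep
$a$ and $b$ to order $\nu$ at $0$, while arranging that $a\equiv1$ and
$b\equiv0$ to order $\nu$ at the projections of $P_2,\dots,P_r$. So the jet of
this transformation lies in $J$. The same applies to each coordinate, and
therefore $J$ contains $\mathrm{GL}_n$.

For $2\le d<\nu$, the leading terms of the elements of $J$ that are trivial
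modulo $\fm_0^d$ form a $\mathrm{GL}_n$-stable additive group of homogeneous
vector fields of degree $d$. It is a vector space, since a scalar $\lambda$
acts by $\lambda^{d-1}$. The space of all such vector fields is the sum of two
nonisomorphic irreducible representations, one of which is the kernel of the
divergence. Our subspace contains $x_2^d\partial_1$ and
$x_1x_2^{d-1}\partial_1$, so it is the whole space. We conclude by induction on
$d$.
\end{proof}

\begin{prop}
\label{prop.monoid}
The class in $\cM_n$ of a configuration depends only on its list of shapes.
Concatenation of lists makes $\cM_n$ into a commutative monoid.
\end{prop}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem.determined}
and~\ref{lem.jets}. Suppose that a birational automorphism $\varphi$ carries a
configuration $e$ to a configuration $e'$. It restricts to an isomorphism
$U\to U'$ of dense open subsets that avoid the points of $e$, respectively
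$e'$. Any further list of shapes may be realized by a configuration $f$ at
points of $U$. Then $\varphi$ carries $f$ to a configuration $f'$ with the same
shapes at points of $U'$, and it carries $ef$ to $e'f'$. So concatenation is
well defined on classes.
\end{proof}

Return to the lattice $M'$. For a basis $z,y_2,\dots,y_n$ with $\wt(z)\ne0$ and
any $\rho=(\rho_2,\dots,\rho_n)\in\Q^{n-1}$, let
\[
e(z,y,\rho)
\]
be the function on arcs of $k(M)$ with value $p$ on the ramified arcs such that
\[
\ord z>0,\qquad\ord y_i>\rho_i\ord z\quad(i\ge2),
\]
and value $1$ on the others.

\begin{lemm}
\label{lem.cut}
Let $\rho$, $\rho'\in\Q^{n-1}$. Each of $e(z,y,\rho)$ and
$e(z^{-1},y,\rho')$ is isomorphic to a polydisc. Their product is isomorphic to
a configuration, whose class in $\cM_n$ is the sum of the two classes.
\end{lemm}

\begin{proof}
Put $u=z^p$. Choose integers $c_i>-\rho_i$ and $c_i'>-\rho_i'$ so that
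\[
w_i:=y_iz^{c_i}\qquad\text{and}\qquad w_i':=y_iz^{-c_i'}
\]
lie in $M$. Then $(u,w_2,\dots,w_n)$ and $(u^{-1},w_2',\dots,w_n')$ are bases
of $M$, and $w_i=w_i'u^{m_i}$ with $m_i\in\Z$. The functions
\[
x_1=\frac u{1+u},\qquad x_i=\frac{w_i}{(1+u)^{m_i}}\quad(i\ge2)
\]
identify $k(M)$ with $k(\A^n)$, and we have
\[
u=\frac{x_1}{1-x_1},\quad w_i=\frac{x_i}{(1-x_1)^{m_i}},\qquad
u^{-1}=\frac{1-x_1}{x_1},\quad w_i'=\frac{x_i}{x_1^{m_i}}.
\]
So the local rings at the origin of $k[u,w]$ and $k[u^{-1},w']$ are the local
rings of $\A^n$ at $(0,\dots,0)$ and $(1,0,\dots,0)$. The given functions are
polydiscs at these two points, with radii $(c_i+\rho_i)/p$ and
$(c_i'+\rho_i')/p$.
\end{proof}

In particular, the function of Example~\ref{exa.point} has a class
\[
\langle a_1,\dots,a_n\rangle\in\cM_n,
\]
which depends only on the type $\frac1p(a_1,\dots,a_n)$.

\begin{defi}
\label{def.standard}
Let $\fB$ be a basket. Write each of its members as
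$\frac1p(1,-c_2,\dots,-c_n)$ with integers $c_i>0$, and assign distinct points
of $\A^n\subset\PP^n$ to the members. At each point, with translated
coordinates $u_1,\dots,u_n$, perform the weighted blow-up with weights
$(p,c_2,\dots,c_n)$. The first chart is $\A^n/\mu_p$, with coordinates
\[
z_1=u_1^{1/p},\qquad z_i=u_iz_1^{-c_i}\quad(i\ge2);
\]
it is singular only at the origin. Resolve the singularities outside these
charts, and replace each chart by $[\A^n/\mu_p]$. The resulting projective
orbifold is the \emph{standard orbifold} $\cX(\fB)$.
\end{defi}

The orbifold $\cX(\fB)$ has basket $\fB$. Its ramification function is a
configuration, with radii $c_i/p$, and the class of this configuration is
\begin{equation}
\label{eqn.classM}
\sum_{\frac1p(a_1,\dots,a_n)\in\fB}\langle a_1,\dots,a_n\rangle\in\cM_n.
\end{equation}
By Proposition~\ref{prop.criterion}, the birational type of $\cX(\fB)$ is
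independent of the choices.

\begin{exam}
\label{exa.toric}
Let $\cX$ be a projective toric orbifold with a single stacky point, of prime
order; for instance, $\cX=\PP(1,\dots,1,p)$. Then $e_{\cX}$ is the function of
Example~\ref{exa.point}. So $\cX$ is birationally equivalent to the standard
orbifold with the same basket.
\end{exam}

\section{Symbol groups}
\label{sect:symb}

\begin{defi}
\label{def.S}
The abelian group $\cS_n(p)$ is generated by symbols $[a_1,\dots,a_n]$ with
$a_i\in\F_p^\times$, subject to the following relations.

\medskip
\noindent
\textbf{(T)} type: a symbol is unchanged when its entries are permuted, or are
multiplied by a common element of $\F_p^\times$.

\medskip
\noindent
\textbf{(B)} blow-up: for $a_1\ne a_2$,
\[
[a_1,a_2,a_3,\dots]=[a_1-a_2,a_2,a_3,\dots]+[a_1,a_2-a_1,a_3,\dots].
\]

\noindent
\textbf{(P)} projective line: the sum
\[
[b,a_2,\dots,a_n]+[-b,a_2,\dots,a_n]
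\]
is independent of $b\in\F_p^\times$.

\medskip
\noindent
For a basket $\fB$, we let $[\fB]_p$ be the sum of the symbols of its members
of order $p$.
\end{defi}

Relation \textbf{(B)} is the blow-up relation of \cite{KPT}. In contrast with
\cite[Defn.\ 7.1]{KTstacks}, symbols with $a_1+a_2=0$ are not required to
vanish.

Let $S=\bigoplus_nS_n$ be the graded commutative ring with generators $h$ and
$x_a$ ($a\in\F_p^\times$) of degree $1$, and relations
\begin{equation}
\label{eqn.ring}
x_a+x_{-a}=h,\qquad x_ax_b=x_{a-b}x_b+x_ax_{b-a}\quad(a\ne b).
\end{equation}
The group $\F_p^\times$ acts on $S$ by scaling the indices. Eliminating $h$, we
see that $\cS_n(p)$ is the group of coinvariants of $S_n$, with
$[a_1,\dots,a_n]$ the class of $x_{a_1}\cdots x_{a_n}$.

The relations \eqref{eqn.ring} imitate the identities
\begin{equation}
\label{eqn.fractions}
\begin{gathered}
\frac1{1-s}+\frac1{1-s^{-1}}=1,\\
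\frac1{(1-s)(1-t)}=\frac1{(1-s/t)(1-t)}+\frac1{(1-s)(1-t/s)}.
\end{gathered}
\end{equation}
The next lemma transfers identities of rational functions to $S$, without loss
of torsion. Its proof amounts to the known basis of M\'esz\'aros's subdivision
algebra; cf.\ \cite{Gr}.

\begin{lemm}
\label{lem.transfer}
Let $t_a$ $(a\in\F_p^\times)$ be indeterminates, and $t_0=1$. Let $R$ be the
subring of $\Q(t_1,\dots,t_{p-1})[h]$ generated by $h$ and the elements
\[
\xi_{ab}=\frac h{1-t_a/t_b}\qquad(a,b\in\F_p,\ a\ne b).
\]
There is a ring homomorphism $R\to S$ with $h\mapsto h$ and
$\xi_{ab}\mapsto x_{a-b}$.
\end{lemm}

\begin{proof}
Let $\widetilde R$ be the commutative ring with generators $h$, $\xi_{ab}$ and
relations
\[
\xi_{ab}+\xi_{ba}=h,\qquad
\xi_{ca}\xi_{cb}=\xi_{ba}\xi_{cb}+\xi_{ca}\xi_{ab},
\]
for distinct indices. It maps to $S$ by \eqref{eqn.ring} and onto $R$ by
\eqref{eqn.fractions}. We show that $\widetilde R\to R$ is injective.

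Order $\F_p$ as $0<1<\dots<p-1$, and let $\widetilde R_c$ be the subring
generated by $h$ and the $\xi_{ab}$ with $a,b\le c$. The first relation
eliminates $\xi_{ac}$, and the second lowers the degree in the $\xi_{ca}$ of a
monomial that involves two of them. So $\widetilde R_c$ is spanned over
$\widetilde R_{c-1}$ by $1$ and the powers $\xi_{ca}^m$, with $a<c$ and
$m\ge1$. The images of these elements are linearly independent over
$\Q(h,t_1,\dots,t_{c-1})$, as we see from their poles in $t_c$. Injectivity on
$\widetilde R_c$ follows by induction, starting from $\widetilde R_0=\Z[h]$.
\end{proof}

\section{Birational invariants}
\label{sect:inv}

Blow-ups create stacky loci of positive dimension, so we need to extend the
class $[\fB]_p$ to these. We do so by lifting to $S$ the local terms of the
holomorphic Lefschetz formula. For numerical invariants involving normal
bundles of fixed loci in dimensions $2$ and $3$, compare \cite[\S5]{CKK}.

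We call a projective orbifold \emph{split} if every connected component of its
reduced stacky locus is isomorphic to $F\times B\mu_p$, for a prime $p$ and a
smooth projective variety $F$. An orbifold that has a basket is split.

\begin{rema}
\label{rem.split}
If $\cY\to\cX$ is a representable morphism of projective orbifolds and $\cX$ is
split, then $\cY$ is split. Indeed, the nontrivial stabilizers of $\cY$ have
prime order, so each component of its stacky locus is a smooth gerbe. This
gerbe is trivialized by the representable morphism to $B\mu_p$ that it inherits
from $\cX$.
\end{rema}

Let $F$ be a smooth projective variety and $C_1,\dots,C_m$ vector bundles on
$F$, with $\dim F+\sum_j\operatorname{rk}C_j=n$. With indeterminates $s_j$, and
$\lambda_{-s}(C)=\sum_i(-s)^i[\bigwedge^iC]$, consider
\begin{equation}
\label{eqn.local}
h^n\,\chi\Big(F,\ \prod_j\lambda_{-s_j}(C_j)^{-1}\Big).
\end{equation}

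\begin{lemm}
\label{lem.polynomial}
The expression \eqref{eqn.local} is a homogeneous polynomial of degree $n$, with
integer coefficients, in $h$ and the $h/(1-s_j)$.
\end{lemm}

\begin{proof}
For $C$ of rank $r$, in terms of Grothendieck's operations $\gamma^i$ we have
\[
\lambda_{-s}(C)=(1-s)^r\sum_{i\ge0}\gamma^i([C]-r)\Big(1-\frac1{1-s}\Big)^i.
\]
The Chern character of $\gamma^i([C]-r)$ starts in degree $\ge i$. Hence the
Euler characteristic in \eqref{eqn.local} is the product of
$\prod_j(1-s_j)^{-\operatorname{rk}C_j}$ with an integer polynomial of degree
$\le\dim F$ in the $1/(1-s_j)$.
\end{proof}

Replacing two of the bundles by their direct sum amounts to identifying the
corresponding variables of this polynomial.

\begin{defi}
\label{def.class}
Let $\cX$ be a split orbifold of dimension $n$, and $\cF\cong F\times B\mu_p$ a
component of its stacky locus. The conormal bundle of $\cF$ decomposes by
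weight into vector bundles $C_a$ on $F$, $a\in\F_p^\times$. In the polynomial
\eqref{eqn.local} for these bundles we substitute $x_a$ for $h/(1-s_a)$, to
obtain
\[
\Lambda(\cF)\in S_n.
\]
We define $[\cX]_p\in\cS_n(p)$ to be the class of the sum of the
$\Lambda(\cF)$, over the components with stabilizer of order $p$.
\end{defi}

Another trivialization of $\cF$ scales the weights and twists the $C_a$ by
torsion line bundles. By Riemann-Roch the twists do not affect
\eqref{eqn.local}, so $[\cX]_p$ is well defined. If $\cX$ has basket $\fB$, then
\[
[\cX]_p=[\fB]_p.
\]

\begin{theo}
\label{thm.invariance}
If split orbifolds $\cX$ and $\cY$ are birationally equivalent, then
$[\cX]_p=[\cY]_p$ for every $p$.
\end{theo}

\begin{proof}
By weak factorization \cite[Thm.\ 4.25]{KTstacks}, $\cX$ and $\cY$ are joined by
a chain of blow-ups in smooth centers and their inverses, in which every stack
has a projective morphism to $\cX$ or to $\cY$. These stacks are projective
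orbifolds \cite[Lemma 2.2]{KTstacks}, and are split by Remark~\ref{rem.split}.
So it suffices to treat the blow-up $\cX'\to\cX$ of a smooth substack $\cZ$.

Fix a component $\cF\cong F\times B\mu_p$ of the stacky locus of $\cX$. The
components $\cF'$ of the stacky locus of $\cX'$ lying over $\cF$ inherit
trivializations. We will prove that
\begin{equation}
\label{eqn.blowup}
\Lambda(\cF)=\sum_{\cF'}\Lambda(\cF')\qquad\text{in }S_n.
\end{equation}

We have $\cZ\cap\cF=W\times B\mu_p$, with $W\subset F$ smooth and possibly
disconnected. On $W$, let $D_a$ ($a\in\F_p$) be the weight summands of the
conormal bundle of $\cZ$ in $\cX$. Then $D_0$ is the conormal bundle of $W$ in
$F$. For $a\ne0$, the bundle $D_a$ is a subbundle of $C_a|_W$, and we let $E_a$
be the quotient. In local eigencoordinates adapted to $\cZ$ we read off the
$\cF'$ and their conormal bundles:
\begin{itemize}
\item[(a)] The blow-up $\pi\colon B\ell_WF\to F$, with exceptional divisor
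$P_0$; this is empty if $W=F$. The conormal summand of weight $a$ consists of
the sections of $\pi^*C_a\otimes\cO(P_0)$ whose restriction to $P_0$ lies in
$D_a\otimes\cO(P_0)$.
\item[(b)] The components of $P_b=\Proj\Sym D_b$, for $b\ne0$. With
$L=\cO_{P_b}(1)$, the conormal bundle has graded pieces $E_a$ of weight $a$,
$L$ of weight $b$, and $D_a\otimes L^{-1}$ of weight $a-b$ for $a\ne b$.
\end{itemize}

Let $V=\Spec_F\Sym(\bigoplus_aC_a)$, with the action of $T=\G_m^{p-1}$ under
which $C_a$ has character $t_a$. Let $V'\to V$ be the blow-up of the smooth
invariant subvariety $\Spec_W\Sym(\bigoplus_aE_a)$. The fixed locus of $T$ on
$V$ is $F$. The fixed components on $V'$, and their conormal bundles, are again
given by (a) and (b). The characters are $t_a$ in (a), and respectively $t_a$,
$t_b$, and $t_a/t_b$ in (b), with $t_0=1$.

We apply the localization theorem \cite{Tho}: for a smooth $T$-variety, after
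tensoring with the fraction field of the representation ring, push-forward from
the fixed locus is an isomorphism in equivariant $K$-theory, and it sends
$\lambda_{-1}(\text{conormal bundle})^{-1}$ to the class of the structure sheaf.
The derived push-forward of $\cO_{V'}$ is $\cO_V$. So the classes
$\lambda_{-1}(\text{conormal bundle})^{-1}$ on the fixed components of $V'$ push
forward, in sum, to the one on $F$.

We take Euler characteristics and multiply by $h^n$. By
Lemma~\ref{lem.polynomial}, the result is an identity all of whose terms lie in
the ring $R$ of Lemma~\ref{lem.transfer}. Its image under $R\to S$ is
\eqref{eqn.blowup}.
\end{proof}

\section{Completeness}
\label{sect:complete}

We fix $p$ and show that the elements $\langle a_1,\dots,a_n\rangle$ of $\cM_n$
satisfy the defining relations of $\cS_n(p)$. Since $\cM_n$ is only a monoid, we
also need a cancellation law. For $v$, $w\in\cM_n$ we write $v\le w$ if
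$w=v+v'$ for some $v'\in\cM_n$.

\begin{prop}
\label{prop.relations}
The elements $\langle a_1,\dots,a_n\rangle$ satisfy \emph{\textbf{(T)}},
\emph{\textbf{(B)}}, and \emph{\textbf{(P)}}. For any two of them, $v$ and $w$,
we have $v\le w$ and $2w\le w$.
\end{prop}

\begin{proof}
Relation \textbf{(T)} was noted in Section~\ref{sect:std}. Let $z_1,\dots,z_n$
be a basis of $M'$ with weights $a_1,\dots,a_n$, and put $y=(z_2,\dots,z_n)$.
For an integer $m$ with $a_1-ma_2\ne0$, put
\[
z=z_1z_2^{-m}.
\]
By \eqref{eqn.nonzero}, $\ord z\ne0$ on every ramified arc.

It follows that $e(z,y,0)\,e(z^{-1},y,0)$ has value $p$ exactly on the ramified
arcs with $\ord z_i>0$ for all $i\ge2$. This function does not depend on $m$. By
Lemma~\ref{lem.cut} its class is
\[
\langle b,a_2,\dots,a_n\rangle+\langle-b,a_2,\dots,a_n\rangle,\qquad
b=a_1-ma_2.
\]
Every $b\in\F_p^\times$ occurs, so \textbf{(P)} holds.

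Now suppose $m\ge1$. Separating arcs by the sign of $\ord z$, we have
\begin{equation}
\label{eqn.cut}
e[z_1,\dots,z_n]=e(z,y,0)\cdot e\big(z^{-1},y,(1/m,0,\dots,0)\big),
\end{equation}
and Lemma~\ref{lem.cut} applies. For $m=1$ the second factor is
$e[z_1,z^{-1},z_3,\dots,z_n]$, which gives \textbf{(B)}. For general $m$ we get
\[
\langle a_1-ma_2,a_2,\dots,a_n\rangle\le\langle a_1,\dots,a_n\rangle.
\]
The first entry on the left can be any element of $\F_p^\times$. Changing the
entries one at a time, we obtain $v\le w$ for all $v$ and $w$.

Finally, take $m=p$ and $w=\langle a_1,\dots,a_n\rangle$. The first factor in
\eqref{eqn.cut} has class $w$. We cut the second factor again, using the basis
\[
z'=z_2z^p,\qquad y'=(z^{-1},z_3,\dots,z_n),
\]
in which $\wt(z')=a_2\ne0$. The inequality $\ord z_2>\frac1p\ord z^{-1}$ reads
\[
\ord z'+(p-1/p)\ord z^{-1}>0.
\]
So the second factor is equal to
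\[
e(z',y',0)\cdot e\big(z'^{-1},y',((p-1/p)^{-1},0,\dots,0)\big).
\]
By Lemma~\ref{lem.cut}, its class is
$\ge\langle a_2,-a_1,a_3,\dots,a_n\rangle\ge w$. Hence $2w\le w$.
\end{proof}

\begin{coro}
\label{cor.group}
There are a subsemigroup $G_p\subset\cM_n$ which is a group, and a homomorphism
\[
\cS_n(p)\to G_p,\qquad[a_1,\dots,a_n]\mapsto\langle a_1,\dots,a_n\rangle.
\]
\end{coro}

\begin{proof}
Fix $w=\langle1,\dots,1\rangle$, write $w=2w+w'$, and put $\varepsilon=w+w'$.
Then $w+\varepsilon=w$ and $2\varepsilon=\varepsilon$. So $\varepsilon+\cM_n$ is
a monoid with neutral element $\varepsilon$; let $G_p$ be its group of
invertible elements. Let $v=\langle a_1,\dots,a_n\rangle$. From $w\le v$ we get
$v+\varepsilon=v$, and from $v\le w\le\varepsilon$ we get that $v$ is invertible
in $\varepsilon+\cM_n$. Thus $v\in G_p$. The relations hold by
Proposition~\ref{prop.relations}.
\end{proof}

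\begin{proof}[Proof of Theorem \ref{thm.main}]
The implication (2) $\Rightarrow$ (1) is trivial. If (1) holds, then the same
primes occur in $\fB$ and $\fB'$ by Proposition~\ref{prop.criterion}, and the
classes agree by Theorem~\ref{thm.invariance}. So (3) holds.

Suppose (3). For each prime $p$ that occurs, the terms of order $p$ in
\eqref{eqn.classM} form a nonempty sum, which by Corollary~\ref{cor.group} is
the image of $[\fB]_p$ in $G_p$. So \eqref{eqn.classM} is the same for $\fB$
and $\fB'$. That is, the ramification functions of $\cX(\fB)$ and $\cX(\fB')$
are isomorphic, and Proposition~\ref{prop.criterion} gives (2).
\end{proof}

\begin{rema}
\label{rem.limits}
A basket does not determine the birational type of an arbitrary rational
orbifold. For $p\ge3$, the orbifold $[\PP^2/\mu_p]$ with weights $(0,1,2)$ has
isolated stacky points and a nontrivial connected \'etale cover, and such covers
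persist under birational equivalence. A standard orbifold has none, since it
contains the complement in $\PP^n$ of a finite set.
\end{rema}

\section{Comparisons}
\label{sect:comp}

\subsection*{The Todd genus}

Let $\zeta$ be a primitive $p$th root of unity. By \eqref{eqn.fractions} there
is a ring homomorphism
\[
\ell\colon S\to\Q(\zeta),\qquad h\mapsto1,\quad x_a\mapsto\frac1{1-\zeta^a}.
\]
It is equivariant for $\F_p^\times=\mathrm{Gal}(\Q(\zeta)/\Q)$, and
$\frac1p\Tr\circ\,\ell$ induces the homomorphism $\sigma$ of the introduction.
For an orbifold $\cX$ with basket $\fB$, orbifold Riemann-Roch \cite{Kaw},
\cite{Toen} reads
\begin{equation}
\label{eqn.RR}
\chi(\cX,\cO_{\cX})=\Td(\cX)+\sum_p\sigma([\fB]_p),\qquad
\Td(\cX):=\int_{\cX}\mathrm{td}(T_{\cX}).
\end{equation}
For a standard orbifold the left-hand side is $1$, since the coarse moduli
space is rational and has rational singularities.

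\begin{prop}
\label{prop.large}
For $n\ge3p-6$, the map $\ell$ is an isomorphism from $S_n$ to the fractional
ideal $I_n:=(1-\zeta)^{-n}\Z[\zeta]$.
\end{prop}

\begin{proof}
Put $x=x_1$, $y=x-h=-x_{-1}$, and $q_j=\sum_{i=0}^{j-1}x^{j-1-i}y^i$, so that
$q_{j+1}=yq_j+x^j$. We claim that
\begin{equation}
\label{eqn.qj}
x_jq_j=x^j\quad(1\le j\le p-1),\qquad q_p=0.
\end{equation}
For $1\le j\le p-2$, relation \eqref{eqn.ring} with $(a,b)=(1,j+1)$ gives
$x_{j+1}(y+x_j)=xx_j$. Multiplying by $q_j$, we obtain the first formula by
induction. Its case $j=p-1$ is the second.

Let $A\subset S$ be the graded subring generated by $x$ and $y$. Since $q_p=0$,
the group $A_m$ is spanned by the $x^{m-i}y^i$ with $i\le p-2$, and
\[
\ell(x^{m-i}y^i)=\zeta^i(1-\zeta)^{-m}.
\]
So $\ell\colon A_m\to I_m$ is an isomorphism for $m\ge p-2$. For $j\le p-1$, the
element $\ell(q_j)$ is the product of $(1-\zeta)^{1-j}$ with the unit
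$1+\zeta+\dots+\zeta^{j-1}$. Hence $q_jA_m=A_{m+j-1}$ for $m\ge p-2$. With
\eqref{eqn.qj} we deduce that
\begin{equation}
\label{eqn.absorb}
x_jA_m\subset A_{m+1}\qquad(1\le j\le p-1,\ m\ge2p-4).
\end{equation}

Next we show that $S_{p-1}=xS_{p-2}$. By \eqref{eqn.ring}, $x_ax_b$ is a
multiple of $x_{a+b}$ whenever $a+b\ne0$. Consider a monomial
$x_{a_1}\cdots x_{a_{p-1}}$. No proper nonempty subset of $\F_p$ is invariant
under a nonzero translation, so the sums of subsequences of
$a_1,\dots,a_{p-1}$ exhaust $\F_p$. Choose a shortest subsequence with sum $1$.
Its partial sums are nonzero, so the corresponding product is a multiple of
$x_1$.

Consequently $S_n=x^{n-p+2}S_{p-2}$. Since $n-p+2\ge2p-4$, we obtain $S_n=A_n$
from \eqref{eqn.absorb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.structure}(i)]
By Proposition~\ref{prop.large}, $\cS_n(p)$ is the group of Galois coinvariants
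of $I_n$, and the kernel of $\sigma$ is the Tate cohomology group
$\widehat{\mathrm H}^{-1}(\F_p^\times,I_n)$. This is annihilated by $p-1$. It
also vanishes after inverting $p$, because $I_n[1/p]=\Z[\zeta,1/p]$ is free over
the group ring of $\F_p^\times$ over $\Z[1/p]$, with basis $\zeta$. So $\sigma$
is injective. Its image is finitely generated and nonzero, hence infinite
cyclic. The assertion about the Todd genus follows from Theorem~\ref{thm.main}
and \eqref{eqn.RR}.
\end{proof}

\begin{coro}
\label{cor.cancel}
Let $\cX$ and $\cY$ be standard orbifolds of dimension $n$, with $n\ge3p-6$ for
every prime $p$ in their baskets. If $\cX\times\PP^m\sim\cY\times\PP^m$ for some
$m$, then $\cX\sim\cY$.
\end{coro}

\begin{proof}
The same primes occur, by Proposition~\ref{prop.criterion}. The products are
split, and $[\cX\times\PP^m]_p=h^m[\cX]_p$ by Definition~\ref{def.class}. So
Theorem~\ref{thm.invariance} gives $\sigma([\cX]_p)=\sigma([\cY]_p)$, and we
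apply Theorems~\ref{thm.structure}(i) and~\ref{thm.main}.
\end{proof}

\begin{exam}
\label{exa.gorenstein}
If $n$ is odd and $\sum a_i=0$, then $\zeta\mapsto\zeta^{-1}$ changes the sign
of $\prod_i(1-\zeta^{a_i})$, so $\sigma[a_1,\dots,a_n]=0$. This gives the
statement about Gorenstein points in the introduction. For instance,
$\PP(1,1,1,3)$ is birationally equivalent to the standard orbifold with $r$
points of type $\frac13(1,1,1)$, for every $r\ge1$.
\end{exam}

\subsection*{Modular symbols}

The appearance of modular curves in this subject goes back to \cite{KPT} and
\cite{Bbar}. We use Manin's presentation \cite{Man}: the homology of $X_0(p)$
relative to the cusps, with rational coefficients, is generated in degree $1$
by symbols $(a:b)\in\PP^1(\F_p)$, with relations
\[
(a:b)+(b:-a)=0,\qquad(a:b)+(b:c)+(c:a)=0\quad(a+b+c=0).
\]
Complex conjugation acts by $(a:b)\mapsto(-a:b)$. It fixes both cusps, so its
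$(-1)$-eigenspace has dimension $g$.

\begin{proof}[Proof of Theorem \ref{thm.structure}(ii)]
For $p=2$ we have $S=\Z[x_1]$, so we suppose $p$ odd. In $S\otimes\Q$ put
$\eta_a=x_a-h/2$. The relations \eqref{eqn.ring} become
\[
\eta_{-a}=-\eta_a,\qquad
\eta_a\eta_b+\eta_b\eta_c+\eta_c\eta_a=-h^2/4\quad(a+b+c=0).
\]
These involve only even powers of $h$. So $S\otimes\Q$ is free, with basis $1$
and $h$, over the subalgebra $S^+$ generated by $h^2$ and the $\eta_a$. The
element $-1\in\F_p^\times$ acts on $S^+_m$ by $(-1)^m$. Therefore
$\cS_2(p)\otimes\Q$ and $\cS_3(p)\otimes\Q$ are both isomorphic to the space of
coinvariants of $S_2^+$.

In this space $h^2\ne0$, because $\sigma(h^2)=(p-1)/p$. The quotient by $h^2$ is
generated by the classes $(a:b)$ of $\eta_a\eta_b$, for $ab\ne0$. The relations
are that $(a:b)$ is symmetric and odd in each entry, together with the
three-term relations with $abc\ne0$. This is the presentation of the
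$(-1)$-eigenspace above, in which $(0:1)=(1:0)=0$, except that the relation
$(1:-1)=0$ is missing. But that relation is a consequence of the others.
Indeed, summing the three-term relations gives $\sum_{u\ne0,-1}(1:u)=0$, while
oddness gives $\sum_{u\ne0}(1:u)=0$. So the quotient has dimension $g$.
\end{proof}

\begin{exam}
\label{exa.eleven}
Let $n=2$ and $p=11$. Then
\[
\sigma[1,3]=\tfrac1{11},\qquad\sigma[1,1]=-\tfrac5{11},\qquad
\sigma[1,10]=\tfrac{10}{11}.
\]
So the standard surface with five points of type $\frac1{11}(1,3)$, and the one
with basket $\{\frac1{11}(1,1),\frac1{11}(1,10)\}$, both have Todd genus $6/11$.
They are not birationally equivalent. They are separated by the homomorphism
$\cS_2(11)\to\Z$ that sends $[1,u]$ to $1$ for $u=3,4$, to $-1$ for $u=7,8$, and
to $0$ otherwise. Thus Theorem~\ref{thm.structure}(i) requires some lower bound
on $n$; we do not claim that $3p-6$ is optimal.
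\end{exam}

\subsection*{Burnside groups}

The class in $\oBurn_n$ does not retain all of the birational information in a
basket. Let $\cX_r$ be the standard surface with $r\ge1$ points of type
$\frac1p(1,-1)$. By the vanishing relation of \cite[Defn.\ 7.1]{KTstacks}, these
points contribute nothing to the Burnside class, so every $\cX_r$ has the class
of $\PP^2$ in $\oBurn_2$. On the other hand,
\[
\sigma([\cX_r]_p)=r\,\frac{p^2-1}{12p},
\]
and the $\cX_r$ are pairwise birationally inequivalent.

\end{document}
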